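# A direct proof of the trichotomy theorem for Laver-generically supercompact cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuchino, Ottenbreit Maschio Rodrigues and Sakai proved that Laver-generic supercompactness for σ-closed, proper or ccc posets makes the continuum $\aleph_1$, $\aleph_2$ or very large, respectively. In each case it also implies a strong forcing axiom and a Löwenheim–Skolem theorem for stationary logic. We give a short proof of the full theorem from textbook facts about clubs and forcing. A single induction on formulas yields all four Löwenheim–Skolem statements directly from the generic embedding.

## 1. The theorem

Write $\mathfrak c=2^{\aleph_0}$ and $P_\eta(A)=\{x\subseteq A:|x|<\eta\}$.

**The hypothesis.** Let $\Gamma$ be the class of σ-closed, proper or ccc posets. $\mathrm{LG}(\Gamma,\kappa)$ says that for all $\mathbb P\in\Gamma$ and $\lambda\ge\kappa$ there are a poset $\mathbb Q$, a $V$-generic $H\subseteq\mathbb Q$, and in $V[H]$ an elementary embedding $j:V\to M$ with $M$ transitive, such that
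$$\operatorname{crit}(j)=\kappa,\qquad j(\kappa)>\lambda,\qquad \mathbb P,\ H,\ j''\lambda\in M.$$
The poset $\mathbb Q$ is restricted as follows.

- For σ-closed and proper posets, $\mathbb Q=\mathbb P*\dot{\mathbb R}$ with $\dot{\mathbb R}$ forced to be in $\Gamma$. This is "strongly Laver-generically supercompact" in [FOS2].
- For ccc posets, $\mathbb Q$ is ccc and has $\mathbb P$ as a regular suborder. This is "Laver-generically supercompact" in [FOS2].

**The logics.** Structures have countable signatures, with symbols coded by integers. Stationary logic adds to first-order logic set variables $X$, atomic formulas $x\mathrel\varepsilon X$, and a quantifier $\mathrm{stat}\,X$. A semantics assigns to a structure $\mathfrak A$ with universe $A$ a cardinal $\eta=\eta_{\mathfrak A}$ and a range $R_{\mathfrak A}\subseteq P_\eta(A)$ for the set variables. Then
$$\mathfrak A\models\mathrm{stat}\,X\,\varphi(X)\iff\{U\in R_{\mathfrak A}:\mathfrak A\models\varphi(U)\}\text{ is stationary in }P_\eta(A).$$
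There are three semantics.

- *Standard:* $\eta=\omega_1$ and $R_{\mathfrak A}=P_\eta(A)$.
- *Internal:* $\eta=\omega_1$ and $R_{\mathfrak A}=P_\eta(A)\cap A$.
- *PKL:* $\eta=|K^{\mathfrak A}|$ and $R_{\mathfrak A}=P_\eta(A)\cap A$. Here $K$ is a distinguished unary predicate, and only structures with $\eta$ regular and uncountable are admitted.

We allow finite sets as values. They form a nonstationary set, so this changes no truth value in an infinite structure.

For a substructure $\mathfrak B$ of $\mathfrak A$, write $\mathfrak B\prec\mathfrak A$ if the two agree on all formulas with element parameters from $B$ and set parameters from $R_{\mathfrak B}$. Write $\mathfrak B\prec^-\mathfrak A$ if they agree on those without set parameters.

$\mathrm{SDLS}(\kappa)$ says that, in the standard semantics,
$$\{B\in P_\kappa(A):\mathfrak A{\restriction}B\prec\mathfrak A\}\text{ is stationary whenever }|A|\ge\kappa.$$
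$\mathrm{SDLS}^-(\kappa)$ uses $\prec^-$ instead. $\mathrm{SDLS}^{\rm int}(\kappa)$ uses $\prec$ in the internal semantics. $\mathrm{SDLS}^{\rm PKL}(\kappa)$ uses $\prec$ in the PKL semantics, for structures with $|K^{\mathfrak A}|=\kappa$. These are the "$+$" versions of the principles in [FOS2]. They imply the plain versions, which ask for just one substructure of size $<\kappa$.

**The forcing axioms.** For a filter $F$ on $\mathbb P$ and a name $\tau$, put
$$\tau(F)=\{\alpha\in\mathrm{On}:\text{some }p\in F\text{ forces }\check\alpha\in\tau\}.$$
$\mathrm{MA}^{+\omega_1}(\Gamma)$ says: given $\mathbb P\in\Gamma$, at most $\aleph_1$ dense sets, and at most $\aleph_1$ names $\tau$ for stationary subsets of $\omega_1$, some filter $F$ meets the dense sets and makes every $\tau(F)$ stationary. For proper posets this is $\mathrm{PFA}^{+\omega_1}$.

$\mathrm{MA}^{++\mu}(\mathrm{ccc},{<}\kappa)$ allows fewer than $\kappa$ dense sets and at most $\mu$ names $\dot S$. Each $\dot S$ names a stationary subset of some $P_\eta(\nu)$, with $\omega<\eta\le\nu\le\mu$ and $\eta$ regular. The filter must meet the dense sets and make each
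$$\dot S\langle F\rangle=\{\tau(F):\text{some }p\in F\text{ forces }\tau\in\dot S\wedge\sup\tau=\check\gamma,\text{ where }\gamma=\sup\tau(F)\}$$
a stationary subset of the corresponding $P_\eta(\nu)$.

(The condition $p$ is not displayed in [FOS2], but it must be understood, since the definition is stated there to give the usual value for generic $F$. If $p$ had to be trivial, the name for a subset of $\omega_1$ added by finite conditions would have empty value under every filter.)

**Theorem** ([FOS2, Theorem 5.9]). *Assume $\mathrm{LG}(\Gamma,\kappa)$.*

1. *If $\Gamma$ is the class of σ-closed posets, then $\mathfrak c=\aleph_1$ and $\kappa=\aleph_2$. Both $\mathrm{MA}^{+\omega_1}(\sigma\text{-closed})$ and $\mathrm{SDLS}(\aleph_2)$ hold.*
2. *If $\Gamma$ is the class of proper posets, then $\mathfrak c=\kappa=\aleph_2$. Both $\mathrm{PFA}^{+\omega_1}$ and $\mathrm{SDLS}^-(\mathfrak c)$ hold.*
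3. *If $\Gamma$ is the class of ccc posets, then $\mathfrak c\ge\kappa$, and $\kappa$ is $\kappa$-weakly Mahlo. For every regular $\lambda\ge\kappa$, $P_\kappa(\lambda)$ carries an $\aleph_1$-saturated normal ideal. Moreover $\mathrm{MA}^{++\mu}(\mathrm{ccc},{<}\kappa)$ holds for all $\mu<\kappa$, as do $\mathrm{SDLS}^{\rm int}(\kappa)$ and $\mathrm{SDLS}^{\rm PKL}(\kappa)$.*

## 2. Earlier proofs and what is new

The proof in [FOS2] reaches the Löwenheim–Skolem statements through three diagonal reflection principles.

- In (1) and (2) it first proves the forcing axiom. Cox's theorem [C1] then gives diagonal reflection to internally club sets, and the equivalences of [FOS1] translate this into logic.
- In (3) it proves two further reflection principles (Theorems 2.10 and 4.5) and a translation theorem for each (Propositions 3.1 and 4.1).

It also quotes the Todorčević–Veličković theorem that PFA implies $\mathfrak c=\aleph_2$, and the theorem that sufficiently saturated ideals give Mahlo properties [Ka, 16.8].

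The later accounts [FO, F] use these routes or König's game reflection principle [Kö]. The best shortcut I know is the folklore derivation of the Löwenheim–Skolem theorem for the standard semantics from the forcing axiom, written out in [KMV, Theorem 4.17]. It needs the forcing axiom and a suitable family of names for stationary sets, and it does not cover (3).

**What is new** is the replacement of all these chains by Lemma 1. The lemma says that $j''A$ is elementary in $j(\mathfrak A)$ as soon as, on a club, its set variables take only values coming from $V$. Checking this takes two or three lines in each case. No intermediate reflection principle, translation theorem or forcing axiom is needed for the Löwenheim–Skolem statements. The two other quoted theorems are also avoided, and no result of [FOS1] or [FOS2] is used.

**Credit.** Reflecting $j''A$ is the method of Magidor [M]. Preservation of stationary logic by σ-closed forcing is in Shelah [Sh, Lemma 1.7], so that instance of Lemma 1 is known in substance. The club supplied by a collapse is a standard device, used in [C1, KMV], and Cox [C2] relates diagonal reflection to properness of ideal forcings. For $\mathfrak c\le\aleph_2$ we run Todorčević's stationary reflection argument [J, Theorem 37.18] directly with $j$, and we prove the Baumgartner–Taylor lemma it needs. The easy cardinal bounds, the forcing axioms and the ideal follow the standard arguments also used in [FOS2].

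## 3. Preliminaries

Besides Fodor's lemma, we use the following textbook facts [J, Chapters 8, 14–16, 31]. Let $\eta\le|A|$ be regular and uncountable.

**(S1)** For $f:[A]^{<\omega}\to P_\eta(A)$, the set
$$C_f=\{x\in P_\eta(A):f(e)\subseteq x\text{ for all finite }e\subseteq x\}$$
is club, and every club contains some $C_f$. Closure under $f$ is absolute. Hence stationarity passes down from a model in which $\eta$ is regular to any inner model containing $A$ and the set in question.

**(S2)** Both σ-closed and ccc forcings are proper. Proper forcing preserves $\omega_1$ and stationary subsets of $P_{\omega_1}(A)$. A σ-closed forcing adds no $\omega$-sequences of ground-model elements.

**(S3)** A ccc forcing preserves cofinalities, and its quotient by a regular suborder is forced to be ccc. If a condition in a ccc poset forces $\tau\in P_\eta(A)$, it forces $\tau\subseteq\check Y$ for some $Y\in P_\eta(A)$. Covering the values of $f$ in (S1) in this way shows that ccc forcing preserves stationary subsets of $P_\eta(A)$.

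Since $\eta$ is club in $P_\eta(\eta)$, these facts also apply to stationary subsets of $\eta$. We write $\mathrm{Col}(\omega_1,A)$ for the σ-closed poset of functions from countable ordinals into $A$.

Assume $\mathrm{LG}(\Gamma,\kappa)$ until the end of Section 7. Given $\mathbb P\in\Gamma$, choose a regular $\theta$ so large that $\mathcal H=H(\theta)^V$ contains the sets under discussion, and apply the hypothesis with $\lambda=|\mathcal H|$. Put $W=V[H]$, and let $G$ be the induced generic filter on $\mathbb P$. We call this *an embedding for $\mathbb P$*, or just *an embedding* if $\mathbb P$ is irrelevant. It has three properties.

**(E1)** *$G\in M$, and $W$ is an extension both of $V$ and of $V[G]$ by forcing in $\Gamma$.*

Indeed, $G$ is either $H\cap\mathbb P$ or the first projection of $H$. For the ccc quotient use (S3).

**(E2)** *$j{\restriction}\mathcal H\in M$, so $\mathcal H\in M$, and $|\mathcal H|^M<j(\kappa)$.*

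Take a surjection $e:\lambda\to\mathcal H$ in $V$. Then $j''\mathcal H=j(e)''(j''\lambda)$ lies in $M$ and has size at most $\lambda$ there. The inverse of its transitive collapse is $j{\restriction}\mathcal H$.

**(E3)** *$\kappa$ is regular and uncountable, and $j(X)=j''X$ whenever $|X|<\kappa$. The models $V,M,W$ have the same $\omega_1$, and $\kappa\ge\omega_2$.*

The first sentence holds for any critical point. The second follows from $\omega_1^V\le j(\omega_1^V)=\omega_1^M\le\omega_1^W=\omega_1^V$.

## 4. The four Löwenheim–Skolem statements

Fix a semantics and a structure $\mathfrak A\in V$ with $|A|\ge\kappa$. In the PKL case assume that $\Gamma$ is ccc and $|K^{\mathfrak A}|=\kappa$. Compute $\eta=\eta_{\mathfrak A}$ and $R=R_{\mathfrak A}$ in $V$, and take an embedding. By (S2) or (S3), $\eta$ stays regular in $W$, and stationary subsets of $P_\eta(A)$ stay stationary.

Put $B=j''A$ and $\mathfrak B=j(\mathfrak A){\restriction}B$. The isomorphism $j{\restriction}A:\mathfrak A\to\mathfrak B$ belongs to $M$, so $M$ computes $\eta_{\mathfrak B}=\eta$. Let $R'$ be $R_{\mathfrak B}$ as computed in $M$. For $U\in R$ we have $|U|<\eta\le\kappa$, so $j(U)=j''U$. Hence $j''R\subseteq R'$.

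**Lemma 1.** *Suppose that in $M$ there is a club $C\subseteq P_\eta(B)$ with $R'\cap C\subseteq j''R$. Then $M\models\mathfrak B\prec^-j(\mathfrak A)$. If $R'=j''R$, then $M\models\mathfrak B\prec j(\mathfrak A)$.*

*Proof.* We show by induction on $\varphi$ that, for $\vec a$ from $A$ and $\vec U$ from $R$,
$$\big(\mathfrak A\models\varphi(\vec a,\vec U)\big)^V\iff\big(\mathfrak B\models\varphi(j(\vec a),j(\vec U))\big)^M.$$
This gives both conclusions, because by elementarity the left side is equivalent to $(j(\mathfrak A)\models\varphi(j(\vec a),j(\vec U)))^M$.

Atomic formulas, connectives and first-order quantifiers are immediate, since $j{\restriction}A$ is an isomorphism. For $\mathrm{stat}\,X\,\psi$, suppress the parameters and put
$$S=\{U\in R:\mathfrak A\models\psi(U)\}^V,\qquad S'=\{Y\in R':\mathfrak B\models\psi(Y)\}^M.$$
The induction hypothesis says that $S'\cap j''R=j''S$.

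Suppose $S$ is stationary in $V$. Then it is stationary in $W$. So its copy $j''S$ under the bijection $j{\restriction}A$ is stationary in $P_\eta(B)$ in $W$. The superset $S'$ is therefore stationary in $W$, and hence in $M$.

Suppose $S$ is nonstationary in $V$, say $S\cap C_f=\emptyset$. Let $f'=j(f){\restriction}[B]^{<\omega}\in M$. Since $f'(j''e)=j''f(e)$, the function $f'$ maps into $P_\eta(B)$, and no member of $j''S$ is closed under it. As $S'\cap C\subseteq j''S$, the set $S'$ misses the club $C\cap C_{f'}$ of $M$. ∎

We now check the hypothesis of the lemma.

**(a) Internal and PKL semantics.** A member of $R'$ lies in $B$, so it is $j(U)$ for some $U\in A$. In $M$ it is a subset of $j(A)$ of size $<\eta\le j(\eta)$. By elementarity $U\in P_\eta(A)$. Thus $R'=j''R$.

**(b) Standard semantics, $\Gamma$ σ-closed.** The preimage under $j$ of a countable subset of $B$ is a countable subset of $A$, so it belongs to $R$ by (S2). Again $R'=j''R$.

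**(c) Standard semantics, $\Gamma$ proper.** Use an embedding for $\mathrm{Col}(\omega_1,A)$. The surjection $g=\bigcup G:\omega_1\to A$ lies in $M$, and its proper initial segments lie in $V$. Hence $C=\{j''(g''\alpha):\alpha<\omega_1\}$ is a club of $P_{\omega_1}(B)$ in $M$, and $C\subseteq j''R$.

Finally, let $f:[A]^{<\omega}\to P_\kappa(A)$ be any function in $V$. By (E3), $B$ is closed under $j(f)$. By (E2), $|B|^M<j(\kappa)$. Thus $B\in j(C_f)$. By Lemma 1 and elementarity, some member of $C_f$ is the universe of a $\prec$-substructure of $\mathfrak A$ in cases (a) and (b), and of a $\prec^-$-substructure in case (c). By (S1), this proves all four statements at $\kappa$.

## 5. The values of κ and the continuum

**In (1) and (2), $\kappa=\aleph_2$.** Use an embedding for $\mathrm{Col}(\omega_1,\omega_2)$. Since $G\in M$, the ordinal $\omega_2^V$ is not a cardinal of $M$, so $j$ moves it. Hence $\kappa\le\omega_2$, and (E3) gives equality.

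**In (1), $\mathfrak c=\aleph_1$.** No reals are added, so $j(\mathcal P(\omega))\subseteq\mathcal H$. By (E2), this set has size $<j(\kappa)$ in $M$. By elementarity $\mathfrak c<\kappa=\aleph_2$.

**In (2) and (3), $\mathfrak c\ge\kappa$.** Use an embedding for Cohen forcing. If $\mathfrak c<\kappa$, then $\mathcal P(\omega)^M=j''\mathcal P(\omega)=\mathcal P(\omega)^V$. But $M$ contains a Cohen real over $V$.

**In (2), $\mathfrak c\le\aleph_2$.** For $\omega_1\le\delta<\omega_2$, enumerate $\delta$ in type $\omega_1$. The countable initial segments form a club $D_\delta\subseteq P_{\omega_1}(\delta)$ of size $\aleph_1$. Put
$$D=\bigcup_\delta D_\delta,\qquad N=P_{\omega_1}(\omega_2)\setminus D.$$
Take an embedding. Since $\omega_1\le\kappa<j(\kappa)=\omega_2^M$, the set $j(N)$ misses a club of $P_{\omega_1}(\kappa)$ in $M$. But $j$ fixes each member of $N$, so $N\subseteq j(N)$. Thus $N$, which belongs to $M$, is nonstationary there. By (S1) it is nonstationary in $W$, and by (S2) it is nonstationary in $V$.

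So $D$ contains a club, and $|D|\le\aleph_2$. The next lemma finishes the argument.

**Lemma 2** (Baumgartner–Taylor [BT]). *Every club in $P_{\omega_1}(\omega_2)$ has at least $\mathfrak c$ members.*

*Proof.* It suffices to treat $C_f$. For each $\alpha<\omega_2$ of cofinality $\omega$, choose $a_\alpha\in C_f$ with $a_\alpha\cap\alpha$ cofinal in $\alpha$.

For every stationary set $T$ of such ordinals there is a $\beta$ such that both
$$T^1_\beta=\{\alpha\in T:\beta\in a_\alpha\}\quad\text{and}\quad T^0_\beta=T\setminus T^1_\beta$$
are stationary. Indeed, for each $\gamma<\omega_2$, Fodor's lemma applied to $\alpha\mapsto\min(a_\alpha\setminus\gamma)$ on $T\setminus(\gamma+1)$ gives a $\beta\ge\gamma$ with $T^1_\beta$ stationary. If $T^0_\beta$ were nonstationary for $\aleph_1$ of these $\beta$, some $\alpha\in T$ would avoid all those sets, and $a_\alpha$ would be uncountable.

Splitting repeatedly, we get stationary sets $T_s$ and ordinals $\beta_s$, for $s\in2^{<\omega}$, with $T_{s^\frown i}=(T_s)^i_{\beta_s}$. For $x\in2^\omega$, let $b_{x,m}$ be the $f$-closure of $\{\beta_{x\restriction n}:n<m,\ x(n)=1\}$. Put $b_x=\bigcup_m b_{x,m}\in C_f$.

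If $\alpha\in T_{x\restriction m}$, then $b_{x,m}\subseteq a_\alpha$, and $a_\alpha$ omits every $\beta_{x\restriction n}$ with $n<m$ and $x(n)=0$. Hence $\beta_{x\restriction n}\in b_x$ if and only if $x(n)=1$. So if $x$ and $y$ first differ at $n$, then $\beta_{x\restriction n}$ lies in exactly one of $b_x$ and $b_y$. ∎

## 6. The forcing axioms

Fix $\mathbb P\in\Gamma$, a family $\mathcal D$ of dense sets and a family $\mathcal S$ of names, as in the relevant axiom. Take an embedding for $\mathbb P$. Both families have size $<\kappa$, so $j(\mathcal D)=j''\mathcal D$ and $j(\mathcal S)=j''\mathcal S$.

Let $F$ be the filter on $j(\mathbb P)$ generated by $j''G$. It belongs to $M$ by (E1) and (E2), and it meets every member of $j(\mathcal D)$. If a condition in $G$ forces $\tau\subseteq\check\nu$, where $\nu<\kappa$, then
$$j(\tau)(F)=\tau^G.\tag{$*$}$$
Indeed, for each $\alpha<\nu$ some $p\in G$ decides $\check\alpha\in\tau$, and $j(p)\in F$ decides $\check\alpha\in j(\tau)$ in the same way. Also, some member of $F$ forces $j(\tau)\subseteq\check\nu$. Since members of $F$ are compatible, $(*)$ follows.

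In (1) and (2), let $\tau\in\mathcal S$. The set $j(\tau)(F)=\tau^G$ is stationary in $V[G]$. It is therefore stationary in $W$ by (E1) and (S2), and hence in $M$.

In (3), let $\dot S\in\mathcal S$ name a stationary subset of $P_\eta(\nu)$. Each $b\in\dot S^G$ has the form $\tau^G$, where some $p\in G$ forces $\tau\in\dot S$ and decides $\sup\tau$. Applying $j$ and $(*)$ gives $b\in j(\dot S)\langle F\rangle$. Thus
$$\dot S^G\subseteq j(\dot S)\langle F\rangle\subseteq P_\eta(\nu)^M,$$
where the second inclusion follows from the covering property in (S3), applied in $M$ to $j(\mathbb P)$. By (E1) and (S3), $\dot S^G$ is stationary in $W$. So $j(\dot S)\langle F\rangle$ is stationary in $W$, and hence in $M$.

In every case $F$ is, in $M$, a filter as required for $j(\mathbb P),j(\mathcal D),j(\mathcal S)$. By elementarity, $V$ has one for $\mathbb P,\mathcal D,\mathcal S$.

## 7. The ideal and the Mahlo property

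Let $\Gamma$ be the class of ccc posets.

**The ideal.** Given $\lambda\ge\kappa$, take an embedding with $\mathcal P(P_\kappa(\lambda))\in\mathcal H$, and put
$$\mathcal U=\{X\in\mathcal P(P_\kappa(\lambda))^V:j''\lambda\in j(X)\}.$$
This is an ultrafilter on the ground-model algebra. It contains $\{x:\alpha\in x\}$ for each $\alpha<\lambda$, and it is $\kappa$-complete for sequences in $V$. It is also closed under diagonal intersections of sequences $\langle X_\alpha:\alpha<\lambda\rangle\in V$, because $j''\lambda\in j(\triangle_\alpha X_\alpha)$ holds exactly when $j''\lambda\in j(X_\alpha)$ for all $\alpha<\lambda$.

Let $q\in\mathbb Q$ force these properties of a name $\dot{\mathcal U}$. In $V$, the set $I=\{X:q\Vdash\check X\notin\dot{\mathcal U}\}$ is then a proper, fine, $\kappa$-complete normal ideal. Every $I$-positive set is forced into $\dot{\mathcal U}$ by some extension of $q$. Positive sets whose intersection is in $I$ give incompatible conditions. Since $\mathbb Q$ is ccc, $I$ is $\aleph_1$-saturated.

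**The Mahlo property.** Every regular cardinal is $0$-weakly Mahlo. It is $(\alpha+1)$-weakly Mahlo if the $\alpha$-weakly Mahlo cardinals below it form a stationary set. At limit stages all earlier degrees are required.

Take an embedding. We show by induction on $\alpha\le\kappa$ that $\kappa$ is $\alpha$-weakly Mahlo in both $V$ and $M$. It is regular in $V$, hence in $W$ and $M$. Limit stages are immediate.

For the step from $\alpha<\kappa$ to $\alpha+1$, let $E$ be the set of $\alpha$-weakly Mahlo cardinals below $\kappa$ in $V$. Since $j(\alpha)=\alpha$ and $j(E)\cap\kappa=E$, the model $M$ computes the same set. By the induction hypothesis, $\kappa\in j(E)$. Also $\kappa\in j(C)$ for every club $C\subseteq\kappa$ in $V$, so $E$ meets every such $C$. Thus $E$ is stationary in $V$, hence in $W$, hence in $M$.

This completes the proof of the Theorem. ∎

**Remark.** Only Section 6 uses that $W$ is a $\Gamma$-extension of $V[G]$. So every conclusion of (1) and (2) except the forcing axioms holds without "strongly": it suffices that $\mathbb Q\in\Gamma$ has $\mathbb P$ as a regular suborder.

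## Appendix. The other results announced in the abstract of [FOS2]

These are not needed for the Theorem, but the same tools prove them quickly. We no longer assume LG. We use Menas's lemma [J, 8.27]: for uncountable $Y\subseteq Z$, a set $S\subseteq P_{\omega_1}(Y)$ is stationary if and only if $\{x\in P_{\omega_1}(Z):x\cap Y\in S\}$ is. Recall also that countable members of an elementary submodel of $H(\theta)$ are subsets of it.

**A. If every structure has a standard $\prec^-$-substructure of size $<\mathfrak c$, then $\mathfrak c=\aleph_2$.**

Take such a $\mathfrak B\prec^-(H(\theta),\in,N)$, with $\theta$ large and with the set $N$ of Section 5 as a constant. The sentence $\mathrm{stat}\,X\,\exists y\in\omega_1\,\neg(y\mathrel\varepsilon X)$ makes $B\cap\omega_1$ uncountable. Hence $\mathfrak c\ge\aleph_2$, $\omega_1\subseteq B$, and $\delta=B\cap\omega_2$ is an ordinal.

For $S\in B$ with $S\subseteq P_{\omega_1}(\omega_2)$, let $\psi_S(X)$ be $\exists x\in S\,\forall y\in\omega_2\,(y\in x\leftrightarrow y\mathrel\varepsilon X)$. In $\mathfrak B$ it says that $X\cap\delta\in S\cap B$. Reflecting $\neg\,\mathrm{stat}\,X\,\neg\psi_S$ for $S=P_{\omega_1}(\omega_2)$ shows that $B$ includes a club of $P_{\omega_1}(\delta)$. By Lemma 2, $\delta<\omega_2$.

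As $N$ misses $D_\delta$, the sentence $\mathrm{stat}\,X\,\psi_N$ fails in $\mathfrak B$. So $N$ is nonstationary, and Lemma 2 gives $\mathfrak c\le|D|\le\aleph_2$. ∎

**B. For regular $\kappa>\omega_1$, $\mathrm{SDLS}^{\rm PKL}(\kappa)$ implies that $\kappa$ is weakly Mahlo.**

Given a club $E\subseteq\kappa$, take $\mathfrak B\prec(H(\kappa),\in,K)$, where $K$ is interpreted as $\kappa$, with $\delta=B\cap\kappa\in E$. Then $\eta=|\delta|$ is regular. Reflect the true sentence
$$\mathrm{stat}\,X\,\exists y\in K\,\forall z\in K\,(z\in y\leftrightarrow z\mathrel\varepsilon X).$$
It shows that $U\cap\delta$ is an ordinal for cofinally many $U\in P_\eta(B)$. If $\eta<\delta$, one such $U$ has $\eta$ as an element, contradicting $|U|<\eta$. So $\delta=\eta$ is regular. ∎

**C. Relative to a supercompact cardinal, $\mathrm{SDLS}^{\rm int}(\mathfrak c)$ and $\mathrm{SDLS}^{\rm PKL}(\mathfrak c)$ are consistent with $\mathfrak c>\aleph_2$.**

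Add $\kappa$ Cohen reals, where $\kappa$ is supercompact, so that $\mathfrak c=\kappa$. Each supercompactness embedding lifts after adding Cohen reals indexed by $[\kappa,j(\kappa))$, which is a ccc forcing. Case (a) of Section 4 makes no use of $G$, so it applies to the lifted embeddings. ∎

**D. For regular $\kappa>\omega_1$, $\mathrm{SDLS}^{\rm int}(\kappa)$ is equivalent to internal diagonal reflection.**

The latter says: for regular $\lambda\ge\kappa$ and stationary sets $S_a\subseteq P_{\omega_1}(H(\lambda))$, $a\in H(\lambda)$, there are stationarily many first-order elementary $Z\in P_\kappa(H(\lambda))$ such that $S_a\cap Z$ is stationary in $P_{\omega_1}(Z)$ for all $a\in Z$.

For the forward direction, expand $(H(\lambda),\in)$ by the relation $y\in S_x$ and reflect
$$\forall x\,\mathrm{stat}\,X\,\exists y\in S_x\,\forall z\,(z\in y\leftrightarrow z\mathrel\varepsilon X).$$

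Conversely, fix $\mathfrak A$ and a large $\lambda$. Let $S_a=\{x:x\cap A\in a\}$ when $a$ is a stationary subset of $P_{\omega_1}(A)$, and $S_a=P_{\omega_1}(H(\lambda))$ otherwise. Choose $Z$ as above, with $\mathfrak A\in Z$ and with $B=A\cap Z$ in a prescribed club. For $\mathfrak B=\mathfrak A{\restriction}B$ we have $R_{\mathfrak B}=R_{\mathfrak A}\cap Z$.

Induct as in Lemma 1, using the elementarity of $Z$ for first-order quantifiers. At the stat step, $S\in Z$ and $S'=S\cap Z$. If $S$ is stationary, so is $S'$, by the choice of $Z$ and Menas's lemma. If $S$ is nonstationary, a witnessing function in $Z$ restricts to a witness for $S'$. ∎
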